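\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\CX}{\mathrm{C}(X)}
\newcommand{\Co}{\mathrm{C}_0}
\newcommand{\Mk}{\mathrm{M}_k(\mathbb C)}
\newcommand{\inte}{\mathrm{int}}

\begin{document}

\title{A direct proof of the $\mathcal Z$-stability of $\mathrm{C}(X)\rtimes\Gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Niu states that the crossed product of a free minimal action of a countably infinite amenable group absorbs the Jiang-Su algebra $\mathcal Z$, provided that the action has the Uniform Rokhlin Property, Cuntz comparison of open sets, and mean dimension zero. This note gives a short proof. The required order zero maps are written down explicitly, after a counting argument and two applications of the Rokhlin property. Strict comparison, the small boundary property, and quasitilings are not used.
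\end{abstract}

\maketitle

\section{Introduction}

For a free ergodic probability-measure-preserving action of a countably infinite amenable group $\Gamma$, the hyperfiniteness of the crossed product von Neumann algebra can be read off from Rokhlin towers: once the bases are cut into small measurable pieces, the levels supply matrix units. For a free minimal action on a compact metrizable space $X$, the corresponding question is whether $\CX\rtimes\Gamma$ absorbs the Jiang-Su algebra $\mathcal Z$, this being the one hypothesis of the classification theorem which is not automatic.

In the topological setting, cutting a base leaves a boundary, and the answer depends on dimension. Giol and Kerr \cite{GK} found minimal homeomorphisms of positive mean dimension for which it is negative, while Elliott and Niu \cite{EN} showed that it is positive for all free minimal $\mathbb Z$-actions of mean dimension zero. Niu \cite{Niu-Z} extended the latter result to actions of amenable groups with the following two properties. (The notation is recalled in Section \ref{prelim}.)

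\begin{defn}[Definitions 3.1 and 4.1 of \cite{Niu-rc}]
The system $(X,\Gamma)$ has the \emph{Uniform Rokhlin Property} (URP) if, given a finite set $K\subseteq\Gamma$ and $\eps>0$, one can find closed sets $B_1,\dots,B_S\subseteq X$ and $(K,\eps)$-invariant sets $\Gamma_1,\dots,\Gamma_S\subseteq\Gamma$ such that the levels $B_s\gamma$ ($1\le s\le S$, $\gamma\in\Gamma_s$) are pairwise disjoint and the complement of their union has orbit capacity less than $\eps$. The pairs $(B_s,\Gamma_s)$ are called towers.

It has \emph{Cuntz comparison of open sets} (COS) if there are $\lambda\in(0,1]$ and $m\in\mathbb N$ such that
$$\varphi_E\precsim\underbrace{\varphi_H\oplus\cdots\oplus\varphi_H}_{m}\quad\text{in }\CX\rtimes\Gamma$$
whenever $E,H\subseteq X$ are open and $\mu(E)<\lambda\mu(H)$ for every invariant probability measure $\mu$. Here $\varphi_E:X\to[0,1]$ is any continuous function which is nonzero exactly on $E$.
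\end{defn}

The purpose of this note is to give a short proof of the main theorem of \cite{Niu-Z}.

\begin{thmA}[Niu; Theorem \ref{main} below]
If $(X,\Gamma)$ is free and minimal, has the (URP) and (COS), and has mean dimension zero, then
$$(\CX\rtimes\Gamma)\otimes\mathcal Z\cong\CX\rtimes\Gamma.$$
Consequently, the crossed products of such systems are classified by the Elliott invariant, and each is an inductive limit of unital subhomogeneous C*-algebras.
\end{thmA}

The (URP) and (COS) hold for all free minimal $\mathbb Z^d$-actions \cite{Niu-Zd}, and for minimal extensions of free Cantor systems when $\Gamma$ has subexponential growth \cite{Niu-rc}. In these cases mean dimension zero is the only remaining hypothesis.

There are two proofs in \cite{Niu-Z}. Both rest on strict comparison for the crossed product, which is obtained in \cite{Niu-rc} through tracial approximation by homogeneous algebras of small dimension ratio. The first proof goes on to compute the Cuntz semigroup, and then applies Winter's divisibility technique \cite{Winter} and the Hirshberg--Orovitz criterion \cite{HO}. The second derives the small boundary property by the general position method of \cite{GLT}, and then passes through uniform property $\Gamma$ (\cite{KS}, \cite{CETW}). The step from strict comparison to $\mathcal Z$-stability can now also be taken from recent work on weak tracial approximation \cite{ELNW} or on the Toms--Winter conjecture (\cite{OAI}, \cite{EHSSTW}, \cite{Thiel}), but strict comparison must still be proved first. A different route is Kerr's theorem on almost finite actions \cite{Kerr}. Almost finiteness amounts to the small boundary property together with dynamical comparison \cite{KS}, the latter being formally stronger than the (COS); Glasner and Liu \cite{GL} have recently verified it for free actions with the topological small boundary property.

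The proof given here uses none of these intermediate properties. It has three steps.
\begin{enumerate}
\item Apart from a set of small measure, $X$ is a disjoint union of $k$-tuples of closed sets, the members of each tuple being translates of one another and lying close together (Proposition \ref{divide}). This is a counting argument inside Rokhlin towers, and is the only place where mean dimension enters.
\item Each tuple carries an order zero map from $\Mk$. Moving these maps through another family of Rokhlin towers gives an approximately central order zero map $\phi$ for which $1-\phi(1)$ is a \emph{function on $X$} with support of small measure (Proposition \ref{central}).
\item The (COS) applies to this function as it stands, so the Hirshberg--Orovitz criterion is satisfied.
\end{enumerate}
The proof is complete at the end of Section \ref{sec-Z}. Section \ref{sec-alt} gives an alternative to step (3) which avoids the Hirshberg--Orovitz criterion as well, and with it the Matui--Sato theory \cite{MS} behind it. In that version, the only theorem about $\mathcal Z$ which is quoted is the standard criterion in terms of dimension drop algebras.

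The closest precedents for steps (2) and (3) are \cite{CJKMST} and Theorem 12.4 of \cite{Kerr} (see also \cite{LT}). The ideas of grouping nearby levels by pigeonholing, of tapering along F{\o}lner sets, and of keeping $1-\phi(1)$ inside $\CX$ come from there. Those arguments start from towers with small levels and tile their shapes; here the levels need not be small, and the tiling is replaced by a second use of the (URP). Placing a cover of small order on the base of each tower is as in Section 5 of \cite{Niu-Z}. General position is replaced by a count of endpoints of intervals, a rounding device in the spirit of the Kolmogorov--Ostrand covers \cite{Ostrand}.

\section{Notation and preliminaries}\label{prelim}

\subsection{Topological dynamical systems}

Throughout, $\Gamma$ is a countably infinite discrete amenable group acting from the right on a compact Hausdorff space $X$. As in \cite{Niu-Z}, the C*-algebras are separable; that is, $X$ is metrizable. The letter $\mu$ denotes an invariant Borel probability measure on $X$, and \emph{every inequality involving $\mu$ is asserted for all such measures}.

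A nonempty finite set $F\subseteq\Gamma$ is $(K,\eps)$-invariant if $\abs{FK\triangle F}<\eps\abs F$. A statement holds for all \emph{sufficiently invariant} $F$ if, for some $(K,\eps)$, it holds for all $(K,\eps)$-invariant $F$. For instance, the set $\inte_K F=\{\gamma\in F:\gamma K\subseteq F\}$ satisfies $\abs{F\setminus\inte_KF}\le\abs K\abs{FK\setminus F}$, so it fills all but a prescribed fraction of any sufficiently invariant $F$.

Let $(F_n)$ be a F{\o}lner sequence. The orbit capacity of a Borel set $E\subseteq X$ is
$$\mathrm{ocap}(E)=\lim_{n\to\infty}\ \sup_{x\in X}\frac1{\abs{F_n}}\sum_{\gamma\in F_n}\chi_E(x\gamma).$$
Integration gives $\mu(E)\le\mathrm{ocap}(E)$, which is all that will be needed about it.

For a finite open cover $\mathcal U$ of $X$ and a finite set $F\subseteq\Gamma$, let $D(\mathcal U,F)$ be the least $d$ for which there is a finite open cover $\mathcal V$ of $X$ such that
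\begin{itemize}
\item no point lies in more than $d+1$ members of $\mathcal V$, and
\item each set $V\gamma$, with $V\in\mathcal V$ and $\gamma\in F$, is contained in a member of $\mathcal U$.
\end{itemize}
The mean dimension is $\sup_{\mathcal U}\lim_n D(\mathcal U,F_n)/\abs{F_n}$, and it does not depend on the F{\o}lner sequence \cite{LW}. If it is zero, then for every $\mathcal U$ and $\eta>0$,
\begin{equation}\label{md0}
D(\mathcal U,F)+1<\eta\abs F\quad\text{for all sufficiently invariant }F.
\end{equation}
Otherwise there would be a F{\o}lner sequence of counterexamples, which is impossible because the sizes of its terms tend to infinity.

\begin{lem}\label{room}
Suppose that $(X,\Gamma)$ is free and minimal.
\begin{enumerate}
\item If $G\subseteq X$ is open and nonempty, then $\inf_\mu\mu(G)\ge\inf_\mu\int\varphi_G\,d\mu>0$.
\item Given nonempty open sets $U_1,\dots,U_n$ (repetitions allowed) and a finite set $F\subseteq\Gamma$, there are a nonempty open set $G$ and $t_1,\dots,t_n\in\Gamma$ such that $Gt_j\subseteq U_j$ and the sets $Gt_j\gamma$ ($1\le j\le n$, $\gamma\in F$) are pairwise disjoint.
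\end{enumerate}
\end{lem}

\begin{proof}
By minimality, finitely many translates of any nonempty open set cover $X$. So a finite sum of translates of $\varphi_G$ is at least $1$, which gives (1). For (2), fix $x\in X$. For the same reason, finitely many translates of $\{t:xt\in U_j\}$ cover $\Gamma$, so this set is infinite. Choose $t_j$ from it, successively, so that the sets $t_jF$ are disjoint. The points $xt_j\gamma$ are distinct by freeness, and any small enough open neighbourhood $G$ of $x$ will do.
\end{proof}

\subsection{Crossed product C*-algebras}

Write $A=\CX\rtimes\Gamma$. It is generated by $\CX$ and unitaries $u_\gamma$ with $u_\gamma u_g=u_{\gamma g}$ and $u_\gamma fu_\gamma^*=f(\cdot\,\gamma)$. The conditional expectation $\mathbb E:A\to\CX$, $\sum f_\gamma u_\gamma\mapsto f_e$, is faithful, and $a\mapsto\int\mathbb E(a)\,d\mu$ is a tracial state. The algebra $A$ is unital, separable and nuclear, and it is simple when the action is free and minimal.

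An element of $A$ is \emph{supported on} an open set $O\subseteq X$ if it lies in the hereditary subalgebra $\overline{\Co(O)A\Co(O)}$. Three elementary facts will be used.
\begin{enumerate}
\item[(S1)] If $a$ is supported on $O$, then $u_\gamma^*au_\gamma$ is supported on $O\gamma$.
\item[(S2)] The subalgebras belonging to disjoint open sets are orthogonal. Hence a sum of elements supported on pairwise disjoint open sets has the norm of its largest term.
\item[(S3)] If $a$ is supported on $O$, and $f\in\CX$ varies by at most $\eta$ on $O$, then $\norm{[f,a]}\le2\eta\norm a$. (Subtract from $f$ one of its values on $O$.)
\end{enumerate}

By an \emph{order zero map} we mean a completely positive contraction which preserves orthogonality of positive elements. A sum of order zero maps supported on pairwise disjoint open sets is again one. The basic example is as follows. If $O$ is open and $Og_1,\dots,Og_k$ are pairwise disjoint, then $f\otimes e_{ij}\mapsto u_{g_i}^*fu_{g_j}$ is a $*$-homomorphism from $\Co(O)\otimes\Mk$ to $A$. Thus, for $h\in\Co(O)$ with $0\le h\le1$,
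\begin{equation}\label{basic}
\psi:\Mk\to A,\qquad\psi(e_{ij})=u_{g_i}^*hu_{g_j},
\end{equation}
is an order zero map supported on $\bigcup_iOg_i$, and $\psi(e_{ii})=h(\cdot\,g_i^{-1})\in\CX$.

\subsection{Cuntz comparison}

For positive elements $a,b$ of a matrix algebra over $A$, the relation $a\precsim b$ means that $y_n^*by_n\to a$ for some sequence $(y_n)$. The Cuntz class of $\varphi_E$ is monotone in $E$, invariant under translation, and additive over disjoint unions. So the (COS) implies, for open sets $E$, $H$, $O$:
\begin{equation}\label{cos}
\text{if $\mu(E)<\lambda\mu(H)$ and $O$ contains $m$ disjoint translates of $H$, then $\varphi_E\precsim\varphi_O$.}
\end{equation}

The next lemma is well known.

\begin{lem}\label{below}
If the action is free and $a\in A$ is positive and nonzero, then $\varphi_O\precsim a$ for some nonempty open set $O$.
\end{lem}

\begin{proof}
Scale $a$ so that $\mathbb E(a)(x)=1$ at some point $x$, and choose a finite sum $b=\sum f_\gamma u_\gamma$ with $\norm{a-b}<\frac14$. By freeness there is a continuous $h:X\to[0,1]$ with $h(x)=1$ and $hu_\gamma h=0$ for each $\gamma\ne e$ occurring in $b$. Then $hbh=h^2\mathbb E(b)$, and so $\norm{hah-h^2\mathbb E(a)}<\frac12$. For positive elements, $\norm{c-c'}<\eta$ implies $(c-\eta)_+\precsim c'$ (Proposition 2.2 of \cite{Rordam}). Hence $(h^2\mathbb E(a)-\frac12)_+\precsim hah\precsim a$, and the function on the left is nonzero at $x$.
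\end{proof}

\section{Dividing $X$ into $k$-tuples of nearby translates}\label{sec-div}

\begin{prop}\label{divide}
Suppose that $(X,\Gamma)$ has the (URP) and mean dimension zero. Let $\mathcal U$ be a finite open cover of $X$, let $k\in\mathbb N$, and let $0<\eps<1$. Then there are a finite set $P$ and, for each $p\in P$, a closed set $W_p\subseteq X$, elements $g_{p,1},\dots,g_{p,k}\in\Gamma$, and a member $U_p$ of $\mathcal U$, such that
\begin{enumerate}
\item the sets $W_pg_{p,i}$ ($p\in P$, $1\le i\le k$) are pairwise disjoint,
\item $W_pg_{p,i}\subseteq U_p$ for all $p$ and $i$, and
\item the remainder $R=X\setminus\bigcup_{p,i}W_pg_{p,i}$ satisfies $\mu(R)<\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix an integer $L>3k\abs{\mathcal U}/\eps$. By the (URP) and \eqref{md0}, there are disjoint towers $(B_s,\Gamma_s)$ with
\begin{equation}\label{towers1}
\mu\Big(X\setminus\bigcup_sB_s\Gamma_s\Big)<\frac\eps3\quad\text{and}\quad(D(\mathcal U,\Gamma_s)+1)L<\frac\eps3\abs{\Gamma_s}.
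\end{equation}
The construction takes place in each tower separately. Let $(B,F)$ be one of them. Put $d=D(\mathcal U,F)$ and $q=\lfloor\abs F/L\rfloor\geq 1$, and choose disjoint blocks $F_1,\dots,F_q\subseteq F$ with $L$ elements each.

Let $\{V_1,\dots,V_n\}$ be a cover as in the definition of $D(\mathcal U,F)$, and let $\rho_1,\dots,\rho_n$ be a subordinate partition of unity. For each $x\in X$, the intervals
$$J_j(x)=\Big[\sum_{i<j}\rho_i(x),\ \sum_{i\le j}\rho_i(x)\Big],\qquad1\le j\le n,$$
cover $[0,1]$ and have disjoint interiors. Define
$$W_{l,j}=\Big\{x\in B:\Big[\frac{l-1}q,\frac lq\Big]\subseteq J_j(x)\Big\},\qquad1\le l\le q,\ 1\le j\le n.$$
This is a closed set, and it is contained in $V_j$ because $\rho_j\ge1/q$ on it. For fixed $l$, the sets $W_{l,1},\dots,W_{l,n}$ are disjoint. Since the levels of the tower are disjoint as well, so are all the sets
\begin{equation}\label{pieces}
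W_{l,j}\gamma,\qquad1\le l\le q,\ 1\le j\le n,\ \gamma\in F_l.
\end{equation}
At most $d+1$ of the intervals $J_j(x)$ have positive length, so at most $d$ points of $(0,1)$ are endpoints of these intervals. If $(\frac{l-1}q,\frac lq)$ contains no such point, then it lies in a single $J_j(x)$. Therefore
\begin{equation}\label{key}
\text{each $x\in B$ belongs to $W_{l,1}\cup\dots\cup W_{l,n}$ for all but at most $d$ values of $l$.}
\end{equation}

For each pair $(l,j)$, colour every $\gamma\in F_l$ by a member of $\mathcal U$ which contains $V_j\gamma$. Split each colour class into sets of $k$ elements, discarding fewer than $k$ elements of the class. Each of these $k$-element sets gives one index $p$: its elements are $g_{p,1},\dots,g_{p,k}$, its colour is $U_p$, and $W_p=W_{l,j}$. Let $P$ consist of the indices obtained from all pairs $(l,j)$ in all the towers. Then (2) holds by construction, and (1) holds because the sets \eqref{pieces} are disjoint.

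Given $x\in B$, let us count the $\gamma\in F$ with $x\gamma\in R$. Fewer than $L$ of them lie outside the blocks. At most $dL$ lie in the exceptional blocks of \eqref{key}. For any other block $F_l$, one has $x\in W_{l,j}$ for some $j$, and $\gamma\in F_l$ is counted only if it was discarded for the pair $(l,j)$. So the total is at most
$$L+dL+qk\abs{\mathcal U}<\frac{2\eps}3\abs F,$$
by \eqref{towers1} and the choice of $L$. Integrating over $x\in B$ gives $\mu(R\cap BF)\le\frac{2\eps}3\mu(BF)$. Summing over the towers and adding their complement gives (3).
\end{proof}

\section{Approximately central order zero maps and $\mathcal Z$-stability}\label{sec-Z}

By (S3), the order zero map carried by a tuple of nearby translates almost commutes with given functions on $X$. To make it almost commute with the unitaries too, we move it through a Rokhlin tower. These towers are chosen first, and Proposition \ref{divide} is applied afterwards.

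\begin{prop}\label{central}
Suppose that $(X,\Gamma)$ has the (URP) and mean dimension zero. Let $\mathcal F\subseteq A$ be finite, let $k\in\mathbb N$, and let $0<\eps<1$. Then there is an order zero map $\phi:\Mk\to A$ such that
\begin{enumerate}
\item $\phi(e_{ii})\in\CX$ for $1\le i\le k$,
\item $\norm{[\phi(a),f]}\le\eps\norm a$ for all $a\in\Mk$ and $f\in\mathcal F$, and
\item the open set $E=\{x\in X:\phi(1)(x)<1\}$ satisfies $\mu(E)<\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to treat generators of $A$. So assume that $\mathcal F=\mathcal F_0\cup\{u_g:g\in K\}$, where $\mathcal F_0\subseteq\CX$ and $e\in K=K^{-1}$. Fix an integer $N>1/\eps$. By the (URP), there are disjoint towers $(B_s,\Gamma_s)$ with
\begin{equation}\label{towers2}
\mu\Big(X\setminus\bigcup_sB_s\Gamma_s\Big)<\frac\eps3\quad\text{and}\quad\abs{\Gamma_s\setminus\inte_{K^N}\Gamma_s}<\frac\eps3\abs{\Gamma_s}.
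\end{equation}
Choose open sets $O_s\supseteq B_s$ such that the sets $O_s\gamma$ ($\gamma\in\Gamma_s$, all $s$) remain pairwise disjoint. Define weights
$$\theta_s=\frac1N\sum_{n=1}^N\chi_{\inte_{K^n}\Gamma_s}:\Gamma\to[0,1].$$
Since $(\inte_{K^{n+1}}\Gamma_s)K\subseteq\inte_{K^n}\Gamma_s$ for $n\ge0$, and $K$ is symmetric, each $g\in K$ satisfies
\begin{equation}\label{weights}
\norm{\theta_s(\cdot\,g^{-1})-\theta_s}_\infty\le\frac1N,\quad\text{and}\quad\theta_s(\cdot\,g^{-1})=0\text{ outside }\Gamma_s.
\end{equation}

Put $T=\bigcup_s\Gamma_s$. Take a finite open cover $\mathcal U$ of $X$ so fine that, for every $U\in\mathcal U$,
\begin{itemize}
\item each $f\in\mathcal F_0$ varies by at most $\eps/2$ on $U\gamma$, for every $\gamma\in T$, and
\item $U\subseteq O_s$ whenever $U$ meets $B_s$.
\end{itemize}
Proposition \ref{divide} provides $W_p$, $g_{p,i}$, $U_p$ and $R$, with $\mu(R)<\eps/(3\abs T)$. Enlarge each $W_p$ to an open set $W_p'$ so that conditions (1) and (2) of that proposition still hold. Choose $h_p\in\Co(W_p')$ with $0\le h_p\le1$ and $h_p=1$ on $W_p$, and let
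$$\psi_p(e_{ij})=u_{g_{p,i}}^*h_pu_{g_{p,j}},$$
as in \eqref{basic}. The order zero maps $\psi_p$ are supported on the pairwise disjoint open sets $Y_p=\bigcup_iW_p'g_{p,i}\subseteq U_p$. Put $P_s=\{p\in P:U_p\cap B_s\ne\varnothing\}$, and define
\begin{equation}\label{phi}
\phi(a)=\sum_s\sum_{\gamma\in\Gamma_s}\sum_{p\in P_s}\theta_s(\gamma)\,u_\gamma^*\psi_p(a)u_\gamma,\qquad a\in\Mk.
\end{equation}
The term indexed by $(s,\gamma,p)$ is supported on $Y_p\gamma\subseteq O_s\gamma$, and these supports are pairwise disjoint. Hence $\phi$ is an order zero map, and it satisfies (1).

A function $f\in\mathcal F_0$ varies by at most $\eps/2$ on each $Y_p\gamma$, so $\norm{[\phi(a),f]}\le\eps\norm a$ by (S2) and (S3). For $g\in K$, the second part of \eqref{weights} gives
$$u_g^*\phi(a)u_g-\phi(a)=\sum_s\sum_{\gamma\in\Gamma_s}\sum_{p\in P_s}\big(\theta_s(\gamma g^{-1})-\theta_s(\gamma)\big)\,u_\gamma^*\psi_p(a)u_\gamma,$$
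which has norm at most $\norm a/N$ by (S2) and the first part of \eqref{weights}. This proves (2).

Finally, let $x\in B_s\setminus R$ and $\gamma\in\inte_{K^N}\Gamma_s$. Then $x\in W_pg_{p,i}\subseteq U_p$ for some $p$ and $i$, so that $p\in P_s$ and $\psi_p(1)(x)=1$. As $\theta_s(\gamma)=1$, it follows that $\phi(1)(x\gamma)=1$. Therefore
$$E\subseteq\Big(X\setminus\bigcup_sB_s\Gamma_s\Big)\ \cup\ \bigcup_sB_s(\Gamma_s\setminus\inte_{K^N}\Gamma_s)\ \cup\ RT.$$
Each of the three sets on the right has measure less than $\eps/3$, which proves (3).
\end{proof}

Two general theorems are now quoted, in the same roles as in \cite{Niu-Z}. The second is needed only for the classification statement.

\begin{thm}[Definition 2.1 and Theorem 4.1 of \cite{HO}]\label{HO}
Let $A\ne\mathbb C$ be a unital simple separable nuclear C*-algebra. Suppose that for every finite $\mathcal F\subseteq A$, $k\in\mathbb N$, $\eps>0$, and nonzero positive $b\in A$, there is an order zero map $\phi:\Mk\to A$ with $1-\phi(1)\precsim b$ and $\norm{[\phi(a),f]}\le\eps\norm a$ for all $a\in\Mk$ and $f\in\mathcal F$. Then $A\otimes\mathcal Z\cong A$.
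\end{thm}

\begin{thm}[\cite{GLN}, \cite{EGLN}, \cite{TWW}, \cite{CETWW}]\label{classification}
Consider the unital simple separable nuclear $\mathcal Z$-stable C*-algebras which satisfy the UCT and have a tracial state. Two of them are isomorphic exactly when their Elliott invariants $(\mathrm K_0,\mathrm K_0^+,[1],\mathrm T,\rho,\mathrm K_1)$ are isomorphic, and each of them is an inductive limit of unital subhomogeneous C*-algebras.
\end{thm}

\begin{thm}\label{main}
If $(X,\Gamma)$ is free and minimal, has the (URP) and (COS), and has mean dimension zero, then $\CX\rtimes\Gamma$ is $\mathcal Z$-stable and is an inductive limit of unital subhomogeneous C*-algebras. For two such systems $(X_1,\Gamma_1)$ and $(X_2,\Gamma_2)$, the crossed products are isomorphic if and only if their Elliott invariants are isomorphic.
\end{thm}

\begin{proof}
Let $\mathcal F$, $k$, $\eps$, $b$ be as in Theorem \ref{HO}. By Lemma \ref{below}, there is a nonempty open set $O$ with $\varphi_O\precsim b$. By Lemma \ref{room}, the set $O$ contains $m$ disjoint translates of an open set $G$ with $c=\inf_\mu\mu(G)>0$. Take $\phi$ and $E$ from Proposition \ref{central}, with a tolerance smaller than both $\eps$ and $\lambda c$. Then $\mu(E)<\lambda\mu(G)$, and \eqref{cos} gives
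$$1-\phi(1)\precsim\varphi_E\precsim\varphi_O\precsim b.$$
By Theorem \ref{HO}, the algebra $A$ is $\mathcal Z$-stable. It has a tracial state and satisfies the UCT \cite{Tu}, since $\Gamma$ is amenable, so Theorem \ref{classification} gives the remaining assertions.
\end{proof}

\section{An alternative last step: dimension drop relations}\label{sec-alt}

Theorem \ref{HO} depends on the work of Matui and Sato on property (SI). This section is not needed for Theorem \ref{main}; it shows that for crossed products their work can be replaced by an explicit formula. The formula is modelled on the construction in \cite{MS}, with a F{\o}lner set and a partition of unity in place of nuclearity and the excision of pure states.

We use the following standard criterion. It combines the generators and relations for dimension drop algebras \cite{RW} with the fact that approximately central copies of these algebras yield $\mathcal Z$-stability \cite{TW}.

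\begin{prop}[\cite{Winter}, Proposition 1.14 of the arXiv version]\label{drop}
A unital separable C*-algebra $A$ is $\mathcal Z$-stable if, for every finite $\mathcal F\subseteq A$, $k\in\mathbb N$, and $\eps,\zeta\in(0,1)$, there are an order zero map $\phi:\Mk\to A$ and $v\in A$ such that
\begin{enumerate}
\item[(a)] $\norm{v^*v-(1-\phi(1))}<\eps$,
\item[(b)] $vv^*$ lies in the hereditary subalgebra generated by $(\phi(e_{11})-\zeta)_+$,
\item[(c)] $\norm{[\phi(a),f]}\le\eps\norm a$ for all $a\in\Mk$ and $f\in\mathcal F$, and
\item[(d)] $\norm{[v,f]}<\eps$ for all $f\in\mathcal F$.
\end{enumerate}
\end{prop}

\begin{proof}[Alternative proof of $\mathcal Z$-stability in Theorem \ref{main}]
Since (a) bounds $\norm v$, we may again assume that $\mathcal F=\mathcal F_0\cup\{u_g:g\in K\}$, with $\mathcal F_0\subseteq\CX$ and $K=K^{-1}$. Choose a nonempty finite set $F\subseteq\Gamma$ with $\abs{F\setminus Fg}<\frac{\eps^2}4\abs F$ for $g\in K$. Cover $X$ by nonempty open sets $U_1,\dots,U_n$ such that each $f\in\mathcal F_0$ varies by at most $\eps/3$ on each $U_j\gamma$, $\gamma\in F$, and let $\rho_1,\dots,\rho_n$ be a subordinate partition of unity. By Lemma \ref{room}, there are an open set $G$ with $c=\inf_\mu\int\varphi_G\,d\mu>0$ and elements $t_{j,l}\in\Gamma$ such that $Gt_{j,l}\subseteq U_j$ and the sets
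$$Gt_{j,l}\gamma,\qquad1\le j\le n,\ 1\le l\le m,\ \gamma\in F,$$
are pairwise disjoint. Fix $\delta>0$ with
$$2\delta<\min\{\eps,1-\zeta\}\quad\text{and}\quad\delta<\lambda(c/k-3\delta).$$
Apply Proposition \ref{central}, with tolerance $\delta$, to the set consisting of $\mathcal F$, the function $\varphi_G$, and the unitaries $u_\gamma$ and $u_{t_{j,l}\gamma}$ for $\gamma\in F$. This gives $\phi$ and $E$, and (c) holds. Put
$$b=\phi(e_{11}),\qquad z=1-\phi(1),\qquad H=\{x\in G:b(x)>1-\delta\},\qquad H_j=\bigsqcup_{l=1}^mHt_{j,l}\subseteq U_j.$$
The sets $H_j\gamma$ ($1\le j\le n$, $\gamma\in F$) are pairwise disjoint. On each of them $b>1-2\delta>\zeta$, because $\norm{b(\cdot\,t_{j,l}\gamma)-b}\le\delta$.

\emph{Comparison.} Let $\tau=\int\mathbb E(\cdot)\,d\mu$. Since $\phi$ has order zero, $\phi(e_{ij})\phi(e_{ji})=\phi(e_{ii})^2$, and so
$$\tau(\varphi_G\phi(e_{ii})^2)=\tau(\phi(e_{1i})\varphi_G\phi(e_{i1}))\le\tau(\varphi_Gb^2)+\delta.$$
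Outside $E$, the orthogonal functions $\phi(e_{ii})$ have sum $1$, and thus take only the values $0$ and $1$. As $\mu(E)<\delta$, it follows that
$$c-\delta\le\sum_{i=1}^k\tau(\varphi_G\phi(e_{ii})^2)\le k\big(\tau(\varphi_Gb^2)+\delta\big)\le k(\mu(H)+2\delta).$$
Hence $\mu(H)\ge c/k-3\delta$, so $\mu(E)<\lambda\mu(H)$, and $z\precsim\varphi_{H_j}$ by \eqref{cos}. Since $\norm z\le1$, there are therefore contractions
$$r_j\in\varphi_{H_j}^{1/2}A\quad\text{with}\quad\norm{r_j^*r_j-z}<\delta,\qquad1\le j\le n.$$

\emph{The element $v$.} For $F'\subseteq F$, define
$$v_{F'}=\frac1{\abs F^{1/2}}\sum_{\gamma\in F'}\sum_{j=1}^nu_\gamma^*\,r_j\,\rho_j^{1/2}\,u_\gamma,\qquad\text{and put}\quad v=v_F.$$
The term indexed by $(\gamma,j)$ lies in $\Co(H_j\gamma)A$. Hence $vv^*$ is supported on $\{b>\zeta\}$, which is (b). Distinct terms $y,y'$ satisfy $y^*y'=0$, so
$$v^*v=\frac1{\abs F}\sum_{\gamma\in F}u_\gamma^*\Big(\sum_{j=1}^n\rho_j^{1/2}r_j^*r_j\rho_j^{1/2}\Big)u_\gamma.$$
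The inner sum lies between $z-\delta$ and $z+\delta$, and $\norm{u_\gamma^*zu_\gamma-z}\le\delta$. Thus $\norm{v^*v-z}\le2\delta$, which gives (a).

The same computation shows that, for $F'\subseteq F$ and any elements $a_{j,\gamma}\in\varphi_{H_j}^{1/2}A$,
\begin{equation}\label{column}
\Big\Vert\frac1{\abs F^{1/2}}\sum_{\gamma\in F'}\sum_{j=1}^nu_\gamma^*\,a_{j,\gamma}\,\rho_j^{1/2}\,u_\gamma\Big\Vert\le\Big(\frac{\abs{F'}}{\abs F}\Big)^{1/2}\max_{j,\gamma}\norm{a_{j,\gamma}}.
\end{equation}
For $g\in K$, one has
$$u_g^*vu_g-v=u_g^*\,v_{F\setminus Fg^{-1}}\,u_g-v_{F\setminus Fg},$$
and both terms have norm less than $\eps/2$ by \eqref{column}. For $f\in\mathcal F_0$, choose $f_{j,\gamma}\in\CX$ of norm at most $\eps/3$ such that $f(\cdot\,\gamma)-f_{j,\gamma}$ is constant on $U_j$. Since $\varphi_{H_j}$ and $\rho_j$ vanish outside $U_j$,
$$[f,\ u_\gamma^*r_j\rho_j^{1/2}u_\gamma]=u_\gamma^*\,[f_{j,\gamma},r_j]\,\rho_j^{1/2}u_\gamma,$$
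and \eqref{column} gives $\norm{[f,v]}\le2\eps/3$. This proves (d), and Proposition \ref{drop} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CETW}
J.~Castillejos, S.~Evington, A.~Tikuisis, and S.~White.
Uniform property $\Gamma$.
{\em Int. Math. Res. Not. IMRN}, (13):9864--9908, 2022.

\bibitem{CETWW}
J.~Castillejos, S.~Evington, A.~Tikuisis, S.~White, and W.~Winter.
Nuclear dimension of simple C*-algebras.
{\em Invent. Math.}, 224:245--290, 2021.

\bibitem{CJKMST}
C.~Conley, S.~Jackson, D.~Kerr, A.~Marks, B.~Seward, and R.~Tucker-Drob.
F{\o}lner tilings for actions of amenable groups.
{\em Math. Ann.}, 371:663--683, 2018.

\bibitem{EGLN}
G.~A. Elliott, G.~Gong, H.~Lin, and Z.~Niu.
On the classification of simple amenable C*-algebras with finite decomposition rank, II.
arXiv:1507.03437.

\bibitem{ELNW}
G.~A. Elliott, C.~G. Li, Z.~Niu, and Q.~Wang.
Weak tracial approximation and a weak Rokhlin property for C*-dynamical systems.
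arXiv:2610.37558, 2026.

\bibitem{EN}
G.~A. Elliott and Z.~Niu.
The C*-algebra of a minimal homeomorphism of zero mean dimension.
{\em Duke Math. J.}, 166:3569--3594, 2017.

\bibitem{EHSSTW}
S.~Evington, S.~Hua, C.~Schafhauser, A.~Seth, A.~Tikuisis, and S.~White.
Regular simple nuclear C*-algebras.
arXiv:2610.09390, 2026.

\bibitem{GK}
J.~Giol and D.~Kerr.
Subshifts and perforation.
{\em J. Reine Angew. Math.}, 639:107--119, 2010.

\bibitem{GL}
E.~Glasner and C.~Liu.
Comparison and almost finiteness for actions of amenable groups.
arXiv:2609.23702, 2026.

\bibitem{GLN}
G.~Gong, H.~Lin, and Z.~Niu.
A classification of finite simple amenable $\mathcal Z$-stable C*-algebras, I and II.
{\em C. R. Math. Acad. Sci. Soc. R. Can.}, 42:63--450 and 451--539, 2020.

\bibitem{GLT}
Y.~Gutman, E.~Lindenstrauss, and M.~Tsukamoto.
Mean dimension of $\mathbb Z^k$-actions.
{\em Geom. Funct. Anal.}, 26:778--817, 2016.

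\bibitem{HO}
I.~Hirshberg and J.~Orovitz.
Tracially $\mathcal Z$-absorbing C*-algebras.
{\em J. Funct. Anal.}, 265:765--785, 2013.

\bibitem{Kerr}
D.~Kerr.
Dimension, comparison, and almost finiteness.
{\em J. Eur. Math. Soc.}, 22:3697--3745, 2020.

\bibitem{KS}
D.~Kerr and G.~Szab\'o.
Almost finiteness and the small boundary property.
{\em Comm. Math. Phys.}, 374:1--31, 2020.

\bibitem{LT}
H.-C. Liao and A.~Tikuisis.
Almost finiteness, comparison, and tracial $\mathcal Z$-stability.
arXiv:2001.10107.

\bibitem{LW}
E.~Lindenstrauss and B.~Weiss.
Mean topological dimension.
{\em Israel J. Math.}, 115:1--24, 2000.

\bibitem{MS}
H.~Matui and Y.~Sato.
Strict comparison and $\mathcal Z$-absorption of nuclear C*-algebras.
{\em Acta Math.}, 209:179--196, 2012.

\bibitem{Niu-Zd}
Z.~Niu.
Comparison radius and mean topological dimension: $\mathbb Z^d$-actions.
arXiv:1906.09171.

\bibitem{Niu-rc}
Z.~Niu.
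Comparison radius and mean topological dimension: Rokhlin property, comparison of open sets, and subhomogeneous C*-algebras.
arXiv:1906.09172.

\bibitem{Niu-Z}
Z.~Niu.
$\mathcal Z$-stability of $\mathrm C(X)\rtimes\Gamma$.
arXiv:2008.03357.

\bibitem{OAI}
OpenAI.
Cuntz comparison and Jiang--Su absorption.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{Ostrand}
P.~A. Ostrand.
Dimension of metric spaces and Hilbert's problem 13.
{\em Bull. Amer. Math. Soc.}, 71:619--622, 1965.

\bibitem{Rordam}
M.~R{\o}rdam.
On the structure of simple C*-algebras tensored with a UHF-algebra, II.
{\em J. Funct. Anal.}, 107:255--269, 1992.

\bibitem{RW}
M.~R{\o}rdam and W.~Winter.
The Jiang--Su algebra revisited.
{\em J. Reine Angew. Math.}, 642:129--155, 2010.

\bibitem{Thiel}
H.~Thiel.
Ranks of operators and pureness of C*-algebras.
arXiv:2610.06761, 2026.

\bibitem{TWW}
A.~Tikuisis, S.~White, and W.~Winter.
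Quasidiagonality of nuclear C*-algebras.
{\em Ann. of Math. (2)}, 185:229--284, 2017.

\bibitem{TW}
A.~S. Toms and W.~Winter.
$\mathcal Z$-stable ASH algebras.
{\em Canad. J. Math.}, 60:703--720, 2008.

\bibitem{Tu}
J.-L. Tu.
La conjecture de Baum--Connes pour les feuilletages moyennables.
{\em K-Theory}, 17:215--264, 1999.

\bibitem{Winter}
W.~Winter.
Nuclear dimension and $\mathcal Z$-stability of pure C*-algebras.
{\em Invent. Math.}, 187:259--342, 2012. arXiv:1006.2731.

\end{thebibliography}

\end{document}
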